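\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}
\title[Witt vectors and special resultants]{Big Witt vectors and special resultants in quasi-linear time over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Power sums give quasi-linear algorithms for the composed product and the composed sum of two polynomials when the characteristic is zero or large.
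We remove this restriction: over every field, and over every local ring, both can be computed without division in $O(n\log^4n\,(\log\log n)^2)$ ring operations, where $n$ is the degree of the result.
The same bound holds for the multiplication of big Witt vectors of length $n$.
The proof rests on an effective form of the Dieudonn\'e-Dwork lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In computer algebra, power sums are the standard device for operating on the roots of a polynomial without finding them.
Let $f=\prod_i(x-\alpha_i)$ and $g=\prod_j(x-\beta_j)$ be monic polynomials over a field $K$.
Their \emph{composed product} and \emph{composed sum} are the special resultants
\[
f\otimes g=\prod_{i,j}(x-\alpha_i\beta_j),\qquad f\oplus g=\prod_{i,j}(x-\alpha_i-\beta_j).
\]
Both have coefficients in $K$ and degree $n=\deg f\cdot\deg g$.
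Their power sums are simple expressions in those of $f$ and $g$ \cite{DT89}, and one passes between coefficients and power sums by the logarithm and the exponential of a power series.
In this way Bostan-Flajolet-Salvy-Schost \cite{BFSS06} computed $f\otimes g$ and $f\oplus g$ in a quasi-linear number of field operations, provided that the characteristic is zero or larger than $n$.

In characteristic $p\leq n$, however, the exponential does not exist, and power sums do not detect factors which are $p$-th powers.
Two remedies are known.
The first is to assume that every root of the result has multiplicity less than $p$ (see \cite{BFSS06}, \cite{Sch05}).
The second is to leave the field: when $K$ is finite, one lifts the input to a $p$-adic ring and divides by $p$ there (see \cite{BGPS05}, \cite{BCHS11}, and \cite{GJS26} for a recent use).
This gives good bounds for the bit complexity, but it is not a computation in $K$.
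For an arbitrary field and arbitrary input, the best bound known to us is that for a general bivariate resultant, which is $\widetilde O(n^{3/2})$ when $\deg f=\deg g$ \cite[Chapter 11]{GG13}.
The faster algorithms for resultants and characteristic polynomials in \cite{Vil18}, \cite{NSSV26} need generic input and are not quasi-linear.
Thus it has remained open whether a quasi-linear number of field operations suffices in every characteristic.
We prove that it does.

The natural setting for this problem is the ring of \emph{big Witt vectors}
\[
\WW_n(R)=1+tR[t]/(t^{n+1}).
\]
Its addition is the product of series, and its multiplication $\star$ satisfies $(1-\alpha t)\star(1-\beta t)=1-\alpha\beta t$.
After reversing the coefficients, the composed product is the special case of $\star$ in which the degrees of the two factors have product $n$.
In a general Witt product, both factors have degree $n$.

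Fix a prime $p$.
By a \emph{program} we mean a sequence of additions, subtractions and multiplications with constants in $\ZZ_{(p)}$.
It uses no division, test, random choice or $p$-th root, and it can be run in any $\ZZ_{(p)}$-algebra.
Every field and every local ring is such an algebra for a suitable $p$.
All implied constants below are independent of $p$.

The first part of the paper provides a substitute for the logarithm and the exponential.
Let $A$ be a polynomial ring over $\ZZ_{(p)}$, and let $\phi$ be the endomorphism of $A[[t]]$ which raises $t$ and all variables to the $p$-th power.
The lemma of Dieudonn\'e \cite{Die57} and Dwork \cite{Dwo58} says that a series $h\in 1+tA[1/p][[t]]$ has coefficients in $A$ if and only if its \emph{Dwork logarithm}
\[
\LL(h)=\frac1p\log\frac{\phi(h)}{h^p}
\]
does.
We show that the two series also have the same complexity.

\begin{introtheorem}[Theorem \ref{thm:dwork}]\label{intro:dwork}
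Let $h\in 1+tA[[t]]$ and $\tau\geq1$.
Suppose that for one of the series $h$ and $\LL(h)$, the first $N$ coefficients are computed by a program of length at most $\tau N$ for every $N\leq n$.
Then the first $n$ coefficients of the other are computed by a program of length $\tau n(\log n)^{O(1)}$.
\end{introtheorem}

The second part contains the applications.
We begin with the arithmetic of Witt vectors.

\begin{introtheorem}[Theorems \ref{thm:sigma}, \ref{thm:witt} and \ref{thm:lambda}]\label{intro:witt}
Each of the following maps is computed by a program of length $O(n\log^4n\,(\log\log n)^2)$:
\begin{enumerate}
\item the multiplication of $\WW_n$;
\item the map $(a_1,\dots,a_n)\mapsto\prod_j(1-a_jt^j)\bmod t^{n+1}$, and its inverse;
\item the decomposition of $\WW_n$ into rings of $p$-typical Witt vectors, and its inverse.
\end{enumerate}
Moreover, the exterior powers $\lambda^1,\dots,\lambda^k\colon\WW_{kn}\to\WW_n$ are computed together by a program of length $\widetilde O(kn)$.
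\end{introtheorem}

The composed sum is not a Witt product, and it requires a further argument with binomial coefficients.
This leads to the solution of the problem above.

\begin{introtheorem}[Theorems \ref{thm:product} and \ref{thm:sum}]\label{intro:main}
For any $d,d'\geq1$, with $n=dd'$, there are programs of length
\[
O(n\log^4n\,(\log\log n)^2)
\]
which compute $f\otimes g$ and $f\oplus g$ for all monic polynomials $f,g$ of degrees $d,d'$ over all $\ZZ_{(p)}$-algebras.
\end{introtheorem}

Since there are $n$ outputs, these bounds are optimal up to logarithmic factors.

Here is the idea of the proof.
One can imitate a $p$-adic lift inside any ring $R$ by working in the ring $W_{r+1}(R)$ of $p$-typical Witt vectors, where one operation takes $\widetilde O(p^r)$ operations in $R$.
The method of \cite{BGPS05} needs $p^r$ to be about $n$, so this alone gives a quadratic bound.
We show that the $m$-th coefficient of $\LL(h)$ is needed in $W_{r+1}(R)$ only when $mp^r\leq n$.
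It is therefore enough to run, for each $r$, a program of length about $n/p^r$ at a price of about $p^r$ per step.
What remains is to compute $\LL(h)$ without dividing by $p$ for the series $h$ in question.

The algebraic identities behind this argument are classical; see \cite{Haz09}, \cite{Hes15}, \cite{Joy85}.
Algorithms for $p$-typical Witt vectors are studied by Finotti \cite{Fin14} and, over polynomial rings, by Mu\~noz-Bertrand \cite{Mun25}.
For $p>n$, products as in Theorem \ref{intro:witt} (2) are expanded by means of the exponential, as in the subset sum algorithm of Jin-Wu \cite{JW19}.
Our programs depend on $p$, and we do not know whether quasi-linear programs exist over $\ZZ$.
For that case we prove only the bound $\widetilde O(n^{4/3})$, and only for products (Proposition \ref{prop:integers}).

The paper is arranged in the following way.
Section \ref{sec:prelim} collects known facts on programs and Witt vectors, and Section \ref{sec:ptypical} bounds the cost of running a program in $W_{r+1}(R)$.
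Section \ref{sec:dwork} treats the Dwork logarithm and proves Theorem \ref{intro:dwork}.
Sections \ref{sec:witt} and \ref{sec:resultants} complete the proofs of Theorems \ref{intro:witt} and \ref{intro:main}.
Section \ref{sec:complements} discusses the constants of the programs and other base rings.

\subsection*{Notations and conventions}
\begin{itemize}
\item Rings are commutative with unit. We fix a prime $p$ and put $\Lambda=\ZZ_{(p)}$.
\item In complexity bounds, $\log x$ means $\max(1,\log_2x)$, and $\widetilde O(x)$ means $x(\log x)^{O(1)}$ up to a constant factor. Implied constants are absolute.
\item For a real number $x\geq1$ we put $\rho(x)=\lfloor\log_px\rfloor$.
\item We put $\mu(n)=\log n\log\log n$ and
\[
\sM(n)=n\mu(n),\quad \sD(n)=\sM(n)\log n\,\log\min(p,n),\quad \sB(n)=n\mu(n)^2\log^2n.
\]
Each of these three functions is nondecreasing after division by $n$.
Since $(\rho(n)+1)\log\min(p,n)\leq2\log n$, we have
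\begin{equation}\label{eq:DB}
\sD(n)\,\mu(n)\,(\rho(n)+1)\leq 2\sB(n).
\end{equation}
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Programs}

A \emph{program} in a set of variables $X$ is a finite sequence of additions, subtractions and multiplications whose operands are variables, elements of $\Lambda$, or results of earlier steps.
The \emph{cost} of a finite family of elements of $\Lambda[X]$ is the least length of a program which produces all of them.
Polynomials and truncated series in $t$ are represented by their coefficients.
The cost of an operation given by universal polynomials is the cost of these polynomials.

We use three known results. The programs in them need only integer constants.

\begin{theorem}\label{thm:known}
Let $u,v$ be polynomials in $t$ of degree at most $n$.
\begin{enumerate}
\item The product $uv$ has cost $O(\sM(n))$ \cite{CK91}.
\item If $u(0)=1$, then $u^{-1}\bmod t^{n+1}$ has cost $O(\sM(n))$ \cite{Kun74}.
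\item The composition $u(v(t))\bmod t^{n+1}$ has cost $O(\sM(n)\log n)$ \cite[Theorem 1]{KL24}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:form}
Let $G\in\Lambda[Y,Z]$ be homogeneous of degree $e\geq1$.
For polynomials $u,v$ of degree at most $d$, where $d\geq1$, the polynomial $G(u,v)$ has cost $O(\sM(de)\log e)$.
\end{lemma}

\begin{proof}
Put $c=\lfloor e/2\rfloor$ and write $G=Z^{e-c}G_0+Y^{c+1}G_1$, where $G_0$ and $G_1$ are homogeneous of degree at most $e/2$.
By repeated squaring, $G(u,v)$ is obtained from $G_0(u,v)$ and $G_1(u,v)$ in $O(\sM(de))$ steps.
This recursion has $O(\log e)$ levels, and each level takes $O(\sM(de))$ steps in total.
\end{proof}

\subsection{Witt vectors}

The facts in this subsection can be found in \cite[\S1]{Hes15} and \cite{Haz09}.
Let $W(R)$ be the ring of $p$-typical Witt vectors of $R$, and let $W_r(R)$ be its quotient of length $r$.
An element $a$ is represented by its coordinates $(a_0,a_1,\dots)$.
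The ghost components $w_c(a)=\sum_{i\leq c}p^ia_i^{p^{c-i}}$ are ring homomorphisms, and they determine $a$ when $R$ has no $p$-torsion.
If $R$ is a $\Lambda$-algebra, then so are $W(R)$ and $W_r(R)$.

We write $[x]=(x,0,0,\dots)$ and $a'=(a_1,a_2,\dots)$.
The Frobenius $F\colon W_{r+1}\to W_r$ and the Verschiebung $V\colon W_r\to W_{r+1}$ satisfy $w_cF=w_{c+1}$, $w_{c+1}V=pw_c$, $w_0V=0$, and
\begin{equation}\label{eq:witt}
a=[a_0]+Va',\quad Fa=[a_0^p]+pa',\quad V(a)\,b=V(a\,Fb),\quad [x]\,a=(x^{p^i}a_i)_i.
\end{equation}

The \emph{power sums} $s_m(h)$ of a series $h\in1+tR[[t]]$ are defined by
\[
-\frac th\,\frac{dh}{dt}=\sum_{m\geq1}s_m(h)t^m.
\]
Thus $s_m(\prod_\nu(1-\alpha_\nu t))=\sum_\nu\alpha_\nu^m$.
By Theorem \ref{thm:known}, $s_1(h),\dots,s_n(h)$ have cost $O(\sM(n))$.
The multiplication of $\WW_n$ is the unique natural operation with $s_m(f\star g)=s_m(f)s_m(g)$ for $m\leq n$.
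Every $h\in\WW_n(R)$ is uniquely a product $\prod_{j\leq n}(1-a_jt^j)$, and the $a_j$ are called its \emph{Witt coordinates}.

For $j\leq n$ prime to $p$, there is a unique natural ring homomorphism
\[
\sigma_j\colon\WW_n(R)\to W_{\rho(n/j)+1}(R)\quad\text{with}\quad w_c(\sigma_j(h))=s_{jp^c}(h).
\]
These maps commute with truncation, and $\sigma_j(1-\alpha t)=[\alpha^j]$.

\begin{theorem}[{\cite[Proposition 1.10]{Hes15}}]\label{thm:decomposition}
For every $\Lambda$-algebra $R$, the map
\[
\sigma=(\sigma_j)_j\colon\WW_n(R)\to\prod_{j\leq n,\ p\nmid j}W_{\rho(n/j)+1}(R)
\]
is an isomorphism of rings.
\end{theorem}

At most $n/p^r$ values of $j$ satisfy $\rho(n/j)=r$. Hence
\begin{equation}\label{eq:sum}
\sum_{j\leq n}\sM(p^{\rho(n/j)})\leq\sM(n)(\rho(n)+1).
\end{equation}

\section{Programs over $p$-typical Witt vectors}\label{sec:ptypical}

This section bounds the cost of the ring operations in $W_{r+1}$.
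We use the Artin-Hasse series
\[
E(t)=\exp\Bigl(-\sum_{i\geq0}t^{p^i}/p^i\Bigr)=1-t+\cdots\in1+t\Lambda[[t]].
\]

\begin{lemma}\label{lem:add}
Addition and subtraction in $W_{r+1}$ have cost $O(\sM(p^r))$.
\end{lemma}

\begin{proof}
For $a\in W_{r+1}(R)$ put $E_a(t)=\prod_{i\leq r}E(a_it^{p^i})\bmod t^{p^r+1}$.
In the universal case we have $\log E_a=-\sum_{c\leq r}w_c(a)t^{p^c}/p^c$, so $E_{a\pm b}=E_aE_b^{\pm1}$.
It therefore suffices to pass from $a$ to $E_a$ and back.
For $r\geq1$ we have
\[
E_a(t)\equiv E(a_0t)\,E_{a'}(t^p)\pmod{t^{p^r+1}},
\]
and the coefficient of $t$ in $E_a$ is $-a_0$.
The series $E(a_0t)^{\pm1}$ take $O(p^r)$ steps.
Thus in either direction, one product of series reduces $r$ to $r-1$.
The total is $\sum_{i\leq r}O(\sM(p^i))=O(\sM(p^r))$.
\end{proof}

\begin{lemma}\label{lem:mult}
Multiplication in $W_{r+1}$ has cost $O(\sM(p^r))$.
\end{lemma}

\begin{proof}
Let $r\geq1$. By \eqref{eq:witt} we have
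\[
ab=[a_0]\,b+V\bigl(a'\cdot([b_0^p]+pb')\bigr).
\]
The element $pb'$ takes $O(\log p)$ additions in $W_r$, hence $O(\sM(p^r))$ steps.
The elements $[a_0]b$ and $[b_0^p]$ take $O(r\log p)$ steps.
So a product in $W_{r+1}$ reduces to a single product in $W_r$ and $O(\sM(p^r))$ further steps, and we sum over the lengths as before.
\end{proof}

Let $A=\Lambda[X]$, and let $\phi$ be the $\Lambda$-algebra endomorphism of $A$ with $\phi(x)=x^p$ for $x\in X$.
For $P\in A$, let $\langle P\rangle\in W(A)$ be the value of $P$ at the point $([x])_{x\in X}$.
Since $w_c([x])=x^{p^c}$, we have
\begin{equation}\label{eq:ghost}
w_c(\langle P\rangle)=\phi^c(P).
\end{equation}

\begin{proposition}\label{prop:run}
A program of length $T$ can be run in $W_{r+1}(R)$ in $O(T\sM(p^r))$ steps in $R$.
In particular, if $P_1,\dots,P_k\in A$ have cost $T$, then the images of $\langle P_1\rangle,\dots,\langle P_k\rangle$ in $W_{r+1}(A)$ have cost $O(T\sM(p^r))$.
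\end{proposition}

\begin{proof}
Replace each constant by its coordinates in $W_{r+1}(\Lambda)$, and each step by the program of Lemma \ref{lem:add} or Lemma \ref{lem:mult}.
\end{proof}

\section{The Dwork logarithm}\label{sec:dwork}

Throughout this section $A=\Lambda[X]$, and $\phi$ is extended to $A[[t]]$ by $\phi(t)=t^p$.

\subsection{Definition}

For $u\in A[[t]]$ we have $\phi(u)\equiv u^p\bmod p$, so $\delta(u)=(\phi(u)-u^p)/p$ lies in $A[[t]]$.
Put
\[
C(Y,Z)=\frac{Y^p+Z^p-(Y+Z)^p}{p}\in\ZZ[Y,Z].
\]
Then $\delta$ vanishes on $1$ and on the variables, and
\begin{equation}\label{eq:delta}
\delta(u+v)=\delta(u)+\delta(v)+C(u,v),\qquad\delta(t^cu)=t^{pc}\delta(u).
\end{equation}

\begin{definition}
The \emph{Dwork logarithm} of $h\in1+tA[[t]]$ is
\[
\LL(h)=\frac1p\log\frac{\phi(h)}{h^p}=\sum_{m\geq1}\ell_m(h)t^m.
\]
\end{definition}

The map $\LL$ takes products to sums.
Its values lie in $tA[[t]]$, because
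\begin{equation}\label{eq:psi}
\LL(h)=\Psi\bigl(\delta(h)/h^p\bigr),\qquad\Psi(z)=\sum_{k\geq1}\frac{(-p)^{k-1}}kz^k\in\Lambda[[z]].
\end{equation}
From $\log h=-\sum_ms_m(h)t^m/m$ we get
\begin{equation}\label{eq:ell}
m\,\ell_m(h)=s_m(h)-\phi(s_{m/p}(h)),
\end{equation}
where the last term is omitted if $p\nmid m$.

\subsection{The universal series}

In this subsection $h=1+\sum_{i\geq1}x_it^i$, where the $x_i$ are variables.

\begin{lemma}\label{lem:delta}
If $p\leq n$, then $\delta(h)\bmod t^{n+1}$ has cost $O(\sD(n))$.
\end{lemma}

\begin{proof}
First let $u=\sum_{i<d}y_it^i$, where each $y_i$ is a variable or $1$.
If $d=1$, then $\delta(u)=0$.
Otherwise write $u=u_0+t^cu_1$ with $c=\lceil d/2\rceil$ and $\deg u_0<c$.
By \eqref{eq:delta},
\[
\delta(u)=\delta(u_0)+t^{pc}\delta(u_1)+C(u_0,t^cu_1).
\]
All terms have degree less than $pd$, and the last one has cost $O(\sM(pd)\log p)$ by Lemma \ref{lem:form}.
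By recursion, $\delta(u)$ has cost $O(\sM(pd)\log p\log d)$.

Now take $d=\lfloor n/p\rfloor+1$, so that $n<pd\leq2n$.
Write $h=u+v$ with $\deg u<d$ and $t^d\mid v$.
Then $t^{pd}$ divides $\delta(v)$, and therefore
\[
\delta(h)\equiv\delta(u)+u^p\,C(1,v/u)\pmod{t^{n+1}}.
\]
The first term has cost $O(\sD(n))$.
The second has cost $O(\sM(n)\log n)$ by Theorem \ref{thm:known}, since $u(0)=1$ and $p\leq n$.
\end{proof}

\begin{proposition}\label{prop:universal}
The coefficients $\ell_1(h),\dots,\ell_n(h)$ have cost $O(\sD(n))$.
\end{proposition}

\begin{proof}
If $p>n$, then $\ell_m(h)=s_m(h)/m$ and $1/m\in\Lambda$ for $m\leq n$.
If $p\leq n$, we evaluate \eqref{eq:psi} by Lemma \ref{lem:delta} and Theorem \ref{thm:known}.
\end{proof}

\subsection{Comparison with the $p$-typical decomposition}

We return to an arbitrary $h\in1+tA[[t]]$.
We write $\sigma(h)$ for the decomposition of its image in $\WW_n(A)$.

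\begin{lemma}\label{lem:formula}
Let $j\leq n$ be prime to $p$ and put $r=\rho(n/j)$. Then
\[
\sigma_j(h)=j\sum_{i=0}^{r}V^i\langle\ell_{jp^i}(h)\rangle\quad\text{in }W_{r+1}(A).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ghost}, the $c$-th ghost component of the right hand side is
\[
\sum_{i\leq c}\phi^{c-i}\bigl(jp^i\,\ell_{jp^i}(h)\bigr).
\]
By \eqref{eq:ell} this sum telescopes to $s_{jp^c}(h)$.
The claim follows because $A$ has no $p$-torsion.
\end{proof}

\begin{lemma}\label{lem:staircase}
Let $\tau\geq1$, and suppose that $\ell_1(h),\dots,\ell_N(h)$ have cost at most $\tau N$ for every $N\leq n$.
Then $\sigma(h)$ has cost $O(\tau\sM(n)(\rho(n)+1))$.
\end{lemma}

\begin{proof}
For each $r$ with $0\leq r\leq\rho(n)$, we compute the images in $W_{r+1}(A)$ of the elements $\langle\ell_m(h)\rangle$ with $m\leq n/p^r$.
By Proposition \ref{prop:run}, this takes
\[
O\bigl(\tau\,(n/p^r)\,\sM(p^r)\bigr)=O(\tau\sM(n))
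\]
steps for each $r$.
In particular we now know $\langle\ell_m(h)\rangle$ in length $\rho(n/m)+1$ for every $m\leq n$.
This is exactly what Lemma \ref{lem:formula} requires, since $\rho(n/(jp^i))=\rho(n/j)-i$.
We evaluate the sum in that lemma by Horner's rule in $V$ and multiply by $j$.
This takes $O(\sM(p^{\rho(n/j)}))$ steps for each $j$, and we conclude by \eqref{eq:sum}.
\end{proof}

\begin{theorem}\label{thm:sigma}
The isomorphism $\sigma$ of Theorem \ref{thm:decomposition} and its inverse have cost $O(\sB(n))$.
\end{theorem}

\begin{proof}
Let $h$ be the universal series.
By Proposition \ref{prop:universal}, Lemma \ref{lem:staircase} applies with $\tau=O(\sD(n)/n)$.
Together with \eqref{eq:DB}, this proves the claim for $\sigma$.

For the inverse we have to recover $h\bmod t^{n+1}$ from the elements $\sigma_j(h)$.
Put $n_0=\lfloor n/2\rfloor$, and let $\bar h$ be the sum of the terms of $h$ of degree at most $n_0$.
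Since $\sigma$ commutes with truncation, we obtain $\bar h$ from the program for $n_0$; if $n_0=0$, then $\bar h=1$.
Write
\[
h\equiv\bar h\cdot e\pmod{t^{n+1}},\qquad e=1-\sum_{n_0<m\leq n}c_mt^m.
\]
As $2(n_0+1)>n$, we have $s_m(e)=0$ for $m\leq n_0$ and $s_m(e)=mc_m$ for $n_0<m\leq n$.

Let $n_0<m\leq n$ and write $m=jp^r$ with $p\nmid j$.
Then $r=\rho(n/j)$, and $jp^i\leq n_0$ for $i<r$.
So $\sigma_j(e)$ has ghost components $(0,\dots,0,p^rjc_m)$, which means that
\[
\sigma_j(h)-\sigma_j(\bar h)=\sigma_j(e)=(0,\dots,0,jc_m).
\]
Since $1/j\in\Lambda$, we obtain all the $c_m$ from one evaluation of $\sigma$ and one subtraction in each factor.
One product of series then gives $h$.
By \eqref{eq:sum}, the passage from $n_0$ to $n$ takes $O(\sB(n))$ steps, and the sum over the successive halvings is $O(\sB(n))$.
\end{proof}

\subsection{The effective Dieudonn\'e-Dwork lemma}

\begin{theorem}\label{thm:dwork}
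Let $h=1+\sum_{i\geq1}h_it^i\in1+tA[[t]]$ and $\tau\geq1$.
\begin{enumerate}
\item If $\ell_1(h),\dots,\ell_N(h)$ have cost at most $\tau N$ for every $N\leq n$, then $h_1,\dots,h_n$ have cost $O(\tau\sM(n)(\rho(n)+1)+\sB(n))$.
\item If $h_1,\dots,h_N$ have cost at most $\tau N$ for every $N\leq n$, then $\ell_1(h),\dots,\ell_n(h)$ have cost $O(\tau\sM(n)+\sD(n))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Compute $\sigma(h)$ by Lemma \ref{lem:staircase}, and apply $\sigma^{-1}$ by Theorem \ref{thm:sigma}.

(2) If $p>n$, we use $\ell_m(h)=s_m(h)/m$.
Suppose that $p\leq n$. We have
\[
\delta(h)=\sum_{i\geq1}\delta(h_i)t^{pi}+\frac1p\Bigl(1+\sum_{i\geq1}h_i^pt^{pi}-h^p\Bigr).
\]
The second term is computed by the program of Lemma \ref{lem:delta} with the inputs $h_i$.
In the first term only $i\leq n/p$ matters.
By \eqref{eq:ghost}, the image of $\langle h_i\rangle$ in $W_2(A)$ is $(h_i,\delta(h_i))$.
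Hence Proposition \ref{prop:run} gives these $\delta(h_i)$ in $O(\tau(n/p)\sM(p))=O(\tau\sM(n))$ steps.
We finish with \eqref{eq:psi} and Theorem \ref{thm:known}.
\end{proof}

By \eqref{eq:DB}, part (1) has the following special case.

\begin{corollary}\label{cor:dwork}
If $\ell_1(h),\dots,\ell_N(h)$ have cost $O(\sD(N))$ for every $N\leq n$, then $h\bmod t^{n+1}$ has cost $O(\sB(n))$.
\end{corollary}

\section{Arithmetic of big Witt vectors}\label{sec:witt}

\subsection{Multiplication and Witt coordinates}

\begin{theorem}\label{thm:witt}
The following maps have cost $O(\sB(n))$:
\begin{enumerate}
\item the multiplication $\star\colon\WW_n\times\WW_n\to\WW_n$;
\item the map $(a_1,\dots,a_n)\mapsto\prod_{j\leq n}(1-a_jt^j)\in\WW_n$;
\item the inverse of the map in \textup{(2)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $f\star g=\sigma^{-1}(\sigma(f)\sigma(g))$.
Apply Theorem \ref{thm:sigma}, Lemma \ref{lem:mult} and \eqref{eq:sum}.

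(2) Take $X=\{a_1,\dots,a_n\}$ and $h=\prod_j(1-a_jt^j)$.
For $y=a_jt^j$ we have $\phi(y)=y^p$, so
\[
\LL(1-y)=\frac1p\log(1-y^p)-\log(1-y)=\sum_{p\nmid k}\frac{y^k}k.
\]
Hence $\ell_m(h)$ is the sum of the terms $a_j^k/k$ with $jk=m$ and $p\nmid k$.
For $m\leq N$ these sums have total cost $O(N\log N)$, and Corollary \ref{cor:dwork} applies.

(3) Let $n_0=\lfloor n/2\rfloor$.
The coordinates $a_1,\dots,a_{n_0}$ of $h$ are obtained recursively from $h\bmod t^{n_0+1}$.
The others are read from
\[
h\cdot\prod_{j\leq n_0}(1-a_jt^j)^{-1}\equiv1-\sum_{n_0<j\leq n}a_jt^j\pmod{t^{n+1}},
\]
whose left hand side takes $O(\sB(n))$ steps by (2).
\end{proof}

\subsection{Exterior powers}

For $i\leq k$, the exterior power $\lambda^i\colon\WW_{kn}\to\WW_n$ is the natural map with
\[
\lambda^i\Bigl(\prod_\nu(1-\alpha_\nu t)\Bigr)=\prod_{\nu_1<\dots<\nu_i}(1-\alpha_{\nu_1}\cdots\alpha_{\nu_i}t).
\]
To compute it we use the $\delta$-structure of the ring $W(R)$ \cite{Joy85}.

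\begin{lemma}\label{lem:theta}
Let $R$ be a $\Lambda$-algebra and $a\in W(R)$. Put
\[
\theta(a)=a'-p^{p-2}V(a'^{\,p})+C([a_0],Va').
\]
Then $Fa=a^p+p\,\theta(a)$.
The image of $\theta(a)$ in $W_e(R)$ is obtained from the image of $a$ in $W_{e+1}(R)$ by $O(p)$ ring operations in $W_e(R)$.
\end{lemma}

\begin{proof}
By \eqref{eq:witt} we have $(Va')^p=p^{p-1}V(a'^{\,p})$, and so
\[
a^p=[a_0^p]+p^{p-1}V(a'^{\,p})-p\,C([a_0],Va').
\]
Comparing with $Fa=[a_0^p]+pa'$ gives the identity.
The second assertion follows from the formula for $\theta$, since $C$ is a binary form of degree $p$.
\end{proof}

\begin{theorem}\label{thm:lambda}
The maps $\lambda^1,\dots,\lambda^k\colon\WW_{kn}\to\WW_n$ together have cost $\widetilde O(kn)$.
\end{theorem}

\begin{proof}
It is enough to check the program on $f=\prod_{\nu\leq kn}(1-\alpha_\nu t)$ over $R=\Lambda[\alpha_1,\dots,\alpha_{kn}]$, because the coefficients of $t,\dots,t^{kn}$ in $f$ are algebraically independent.
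The ring $W(R)$ has no $p$-torsion. Put
\[
y_m=\sum_\nu[\alpha_\nu^m]\in W(R),\qquad Q_m=\prod_\nu(1-[\alpha_\nu^m]\,T)\in\WW_k(W(R)).
\]
Let $m\leq n$ and $j\leq k$ be prime to $p$, and put $r=\rho(n/m)$ and $q=\rho(k/j)$.
We first compute $\sigma(f)$.
Since $mjp^{r+q}\leq kn$, this gives the image of $y_{mj}$ in $W_{r+q+1}(R)$ for all such $m,j$.

Write $\sigma_j(Q_m)=(z_0,\dots,z_q)$ with $z_i\in W(R)$.
Its ghost components are
\[
\sum_{l\leq i}p^lz_l^{p^{i-l}}=s_{jp^i}(Q_m)=F^i(y_{mj}).
\]
Thus $z_0=y_{mj}$.
Apply $F$ to the equation for $i-1$ and compare it with the equation for $i$.
Using Lemma \ref{lem:theta}, we get
\[
z_i=\sum_{l<i}G_{i-1-l}\bigl(z_l^p,\theta(z_l)\bigr),\qquad G_c(Y,Z)=\frac{(Y+pZ)^{p^c}-Y^{p^c}}{p^{c+1}}\in\ZZ[Y,Z].
\]
The form $G_c$ has degree $p^c$.
By induction on $i$, we therefore obtain the image of $z_i$ in $W_{r+q-i+1}(R)$ by $O(p^i)$ operations in that ring, that is, in $O(\sM(p^{r+q}))$ steps.
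In particular we obtain the images of $z_0,\dots,z_q$ in $W_{r+1}(R)$.
As $p^{r+q}\leq kn/(mj)$, the total over all $i,j,m$ is $\widetilde O(kn)$.

For each $m$, we next run the program for $\sigma^{-1}$ of length parameter $k$ in the ring $W_{r+1}(R)$.
By Proposition \ref{prop:run} this takes $O(\sB(k)\sM(p^r))$ steps, and by \eqref{eq:sum} the total over $m$ is $\widetilde O(kn)$.
The output is the image of $Q_m$ in $\WW_k(W_{r+1}(R))$, whose coefficient of $T^i$ is $(-1)^i\sigma_m(\lambda^if)$.
So we know $\sigma(\lambda^if)$ for all $i\leq k$, and $k$ applications of Theorem \ref{thm:sigma} finish the computation.
\end{proof}

\section{Application to special resultants}\label{sec:resultants}

For a monic polynomial $f=\prod_i(x-\alpha_i)$, we put $f^*=\prod_i(1-\alpha_it)$.
This is $f$ with its coefficients reversed.
The coefficients of $f\otimes g$ and $f\oplus g$ are integer polynomials in those of $f$ and $g$, so both operations make sense over any ring.

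\subsection{Composed products}

\begin{theorem}\label{thm:product}
For monic $f,g$ of degrees $d,d'\geq1$, the polynomial $f\otimes g$ has cost $O(\sB(dd'))$.
\end{theorem}

\begin{proof}
Comparing power sums, we see that $(f\otimes g)^*=f^*\star g^*$.
The left hand side has degree at most $n=dd'$, so it suffices to compute the product in $\WW_n$.
Apply Theorem \ref{thm:witt}.
\end{proof}

\begin{remark}
Let $1\leq k\leq d/2$ and $n=\binom dk\geq2^k$.
In the same way, Theorem \ref{thm:lambda} shows that the resolvent $\prod_{i_1<\dots<i_k}(x-\alpha_{i_1}\cdots\alpha_{i_k})$ of $f$, which has degree $n$, has cost $\widetilde O(n)$.
\end{remark}

\subsection{Binomial convolutions}

In this subsection $y_a,z_b$ $(a,b\geq0)$ are variables.
The \emph{binomial convolution of size $N$} is the family
\[
\sum_{a+b=k}\binom kay_az_b\qquad(0\leq k\leq N).
\]
The next lemma is known.
Its proof by counting carries circulates informally and is, as far as we know, due to Baitian Li.
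Related devices appear in \cite{Sch05} and \cite{BHKK07}.

\begin{lemma}\label{lem:binomial}
For $N\geq1$, the binomial convolution of size $N$ has cost $O(\sM(N)\log N)$.
\end{lemma}

\begin{proof}
Write $a!=p^{\nu(a)}\omega(a)$ with $p\nmid\omega(a)$, and put $e=\rho(N)+1$.
If $a+b=k\leq N$, then
\[
\nu(k)-\nu(a)-\nu(b)=\sum_{i=1}^{e-1}\bigl(\lfloor k/p^i\rfloor-\lfloor a/p^i\rfloor-\lfloor b/p^i\rfloor\bigr)
\]
lies in $\{0,\dots,e-1\}$. It is therefore determined by its class modulo $e$.
With a new variable $w$, compute
\[
\Bigl(\sum_{a\leq N}\frac{y_a}{\omega(a)}t^aw^{\nu(a)}\Bigr)\Bigl(\sum_{b\leq N}\frac{z_b}{\omega(b)}t^bw^{\nu(b)}\Bigr)\bmod(w^e-1).
\]
By Kronecker substitution this takes $O(\sM(Ne))=O(\sM(N)\log N)$ steps.
For $0\leq c<e$, let $P_{k,c}$ be the coefficient of $t^kw^{\nu(k)-c}$, the exponent of $w$ being read modulo $e$.
It is the sum of $y_az_b/(\omega(a)\omega(b))$ over those $a+b=k$ for which $\binom ka$ has $p$-adic valuation $c$.
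The $k$-th term of the convolution is then $\omega(k)\sum_cp^cP_{k,c}$.
\end{proof}

Call a pair $(a,b)$ of nonnegative integers \emph{primitive} if $p$ does not divide both entries.

\begin{lemma}\label{lem:primitive}
The following sums have coefficients in $\Lambda$ and cost $O(\sM(N)\log N)$:
\[
\sum_{\substack{a+b=k\\(a,b)\text{ primitive}}}\frac1k\binom kay_az_b\qquad(1\leq k\leq N).
\]
\end{lemma}

\begin{proof}
The $k$-th sum equals
\[
\sum_{\substack{a+b=k\\p\nmid a}}\binom{k-1}{a-1}\frac{y_a}a\,z_b+\sum_{\substack{a+b=k\\p\mid a,\ p\nmid b}}\binom{k-1}{b-1}y_a\,\frac{z_b}b.
\]
These are two binomial convolutions of shifted sequences, with some entries replaced by zero.
\end{proof}

For $(a,b)\neq(0,0)$ we put
\[
\gamma(a,b)=\frac1{p(a+b)}\left(\binom{pa+pb}{pa}-\binom{a+b}a\right).
\]

\begin{lemma}\label{lem:gamma}
We have $\gamma(a,b)\in\Lambda$.
The sums $\sum_{a+b=k}\gamma(a,b)y_az_b$ for $1\leq k\leq N$ have cost $O(\sM(N)\log N)$.
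\end{lemma}

\begin{proof}
For $i,a\geq0$ put
\[
U_i(a)=\frac{(ap^i)!}{(p^i)!^{\,a}\;a!}.
\]
Let $\Gamma(m)$ be the product of the positive integers which are at most $m$ and prime to $p$.
From $(pm)!=p^m\,m!\,\Gamma(pm)$ we get
\[
\frac{U_{i+1}(a)}{U_i(a)}=\frac{\Gamma(ap^{i+1})}{\Gamma(p^{i+1})^a}\in1+p^{i+1}\Lambda,
\]
since the factors of $\Gamma(ap^{i+1})$ run $a$ times through the units modulo $p^{i+1}$.
As $U_0(a)=1$, all $U_i(a)$ are units of $\Lambda$. Moreover, the numbers
\[
\Delta_i^{\pm}(a)=\bigl(U_{i+1}(a)^{\pm1}-U_i(a)^{\pm1}\bigr)/p^{i+1}
\]
lie in $\Lambda$.

Every nonzero pair is uniquely of the form $(p^ia,p^ib)$ with $(a,b)$ primitive.
Put $k=a+b$.
The definition of $U_i$ gives
\[
\binom{kp^i}{ap^i}=\binom ka\frac{U_i(k)}{U_i(a)U_i(b)}.
\]
We subtract this identity from the one for $i+1$, changing one factor at a time, and divide by $kp^{i+1}$. The result is
\[
\gamma(p^ia,p^ib)=\frac1k\binom ka\left(\frac{\Delta_i^+(k)}{U_{i+1}(a)U_{i+1}(b)}+\frac{U_i(k)\Delta_i^-(a)}{U_{i+1}(b)}+\frac{U_i(k)\Delta_i^-(b)}{U_i(a)}\right).
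\]
Each of the three terms in the parentheses is a product of $\Lambda$-valued functions of $a$, of $b$ and of $k$.
For fixed $i$, the contribution of the pairs $(p^ia,p^ib)$ is therefore given by three applications of Lemma \ref{lem:primitive} of size $\lfloor N/p^i\rfloor$, with inputs and outputs multiplied by constants in $\Lambda$.
The sum of the costs over $i$ is $O(\sM(N)\log N)$.
\end{proof}

\subsection{Composed sums}

\begin{theorem}\label{thm:sum}
For monic $f,g$ of degrees $d,d'\geq1$, the polynomial $f\oplus g$ has cost $O(\sB(dd'))$.
\end{theorem}

\begin{proof}
Let $X$ consist of the non-leading coefficients of $f$ and $g$, regarded as variables, and put $h=(f\oplus g)^*$.
By Corollary \ref{cor:dwork}, it is enough to show that $\ell_1(h),\dots,\ell_N(h)$ have cost $O(\sD(N))$ for every $N$.

Put $u_a=s_a(f^*)$ and $v_a=s_a(g^*)$ for $a\geq1$, and put $u_0=d$ and $v_0=d'$.
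The series $f^*$ and $g^*$ arise from the universal series by setting some variables equal to zero, and this substitution commutes with $\phi$.
So Proposition \ref{prop:universal} gives $\ell_a(f^*)$ and $\ell_a(g^*)$ for $a\leq N$ at cost $O(\sD(N))$.
Within the same bound we obtain $u_a,v_a$ for $a\leq N$, and then $\phi(u_a)$ for $pa\leq N$ from
\[
\phi(u_0)=u_0,\qquad\phi(u_a)=u_{pa}-pa\,\ell_{pa}(f^*)\quad(a\geq1).
\]

The binomial theorem gives $s_m(h)=\sum_{a+b=m}\binom mau_av_b$.
For $p\nmid m$ we have $\ell_m(h)=s_m(h)/m$, so these coefficients come from one binomial convolution.

Let $m=pk$. By \eqref{eq:ell},
\begin{align*}
pk\,\ell_{pk}(h)={}&\sum_{\substack{a+b=pk\\p\nmid a}}\binom{pk}au_av_b
+\sum_{a+b=k}\left(\binom{pk}{pa}-\binom ka\right)u_{pa}v_{pb}\\
&+\sum_{a+b=k}\binom ka\bigl(u_{pa}v_{pb}-\phi(u_a)\phi(v_b)\bigr).
\end{align*}
In the last sum we write
\[
u_{pa}v_{pb}-\phi(u_a)\phi(v_b)=\bigl(u_{pa}-\phi(u_a)\bigr)v_{pb}+\phi(u_a)\bigl(v_{pb}-\phi(v_b)\bigr)
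\]
and apply \eqref{eq:ell} to $f^*$ and $g^*$.
After division by $pk$ we obtain
\begin{align*}
\ell_{pk}(h)={}&\sum_{\substack{a+b=pk\\p\nmid a}}\frac1{pk}\binom{pk}au_av_b+\sum_{a+b=k}\gamma(a,b)\,u_{pa}v_{pb}\\
&+\sum_{\substack{a+b=k\\a\geq1}}\binom{k-1}{a-1}\ell_{pa}(f^*)\,v_{pb}
+\sum_{\substack{a+b=k\\b\geq1}}\binom{k-1}{b-1}\phi(u_a)\,\ell_{pb}(g^*).
\end{align*}
We need these four sums for all $k\leq N/p$.
The first is given by Lemma \ref{lem:primitive}, because a pair with $a+b=pk$ is primitive exactly when $p\nmid a$.
The second is given by Lemma \ref{lem:gamma}, and the last two by Lemma \ref{lem:binomial}.
Their total cost is $O(\sM(N)\log N)=O(\sD(N))$.
\end{proof}

\section{Complements}\label{sec:complements}

\subsection{The constants}

\begin{remark}
The constants in the programs of Theorems \ref{thm:witt}, \ref{thm:product} and \ref{thm:sum} may have large height, but in a ring with $p^e=0$ only their residues modulo $p^e$ are used.
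For $p\leq n$, these residues can be found in $n(e\log n)^{O(1)}$ bit operations.

Apart from the coefficients of $E^{\pm1}$, the constants we have introduced are read from a table of $\nu(a)$ and $\omega(a)$ for $a\leq n$, or are coordinates of such constants in $W_{r+1}(\Lambda)$ with $r\leq\rho(n)$.
The divisions in $\Delta_i^\pm$ and in the ghost equations lose $O(\rho(n))$ digits of $p$-adic precision.

For $E=\sum_mE_mt^m$, we solve $mE_m=-\sum_{p^i\leq m}E_{m-p^i}$ successively modulo $p^c$, where $c=e+\rho(n)+1$.
Any solution up to degree $m\leq n$ with constant term $1$ is a truncation of $E\cdot\exp(\sum_{k\leq m}\varepsilon_kt^k/k)$ with $\varepsilon_k\in p^c\ZZ_p$.
This series is integral, is congruent to $E$ modulo $p^e$, and satisfies the congruences in all degrees.
So the next congruence is always solvable, and the result is correct modulo $p^e$.
\end{remark}

\subsection{Other base rings}

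Our bounds extend to any fixed semilocal ring and to any fixed ring of positive characteristic, by the next result.

\begin{proposition}\label{prop:semilocal}
Let $R$ be a ring in which all but $q$ of the primes $\leq n$ are invertible.
Then the maps of Theorem \ref{thm:witt}, and composed products and sums of degree $n$, can be computed in $O((q+1)\sB(n))$ ring operations with constants in $R$.
\end{proposition}

\begin{proof}
The outputs $P_1,\dots,P_n$ are integer polynomials in the inputs.
Consider a program of length $T$ for them with constants in a subring $S\subset\mathbb{Q}$.
We clear denominators step by step, using
\[
cc'\,PP'=(cP)(c'P'),\qquad cc'(P\pm P')=c'(cP)\pm c(c'P').
\]
This gives a program of length $O(T+n)$ with integer constants for $cP_1,\dots,cP_n$, where $c$ is a positive integer invertible in $S$.

We apply this with $S=\ZZ_{(p)}$ for each of the $q$ primes, and with $S=\ZZ[1/n!]$ to the usual algorithms based on the logarithm and the exponential.
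The greatest common divisor of the $q+1$ integers $c$ is a product of primes $\leq n$ which are invertible in $R$.
So an $R$-linear combination of the $q+1$ results gives $P_1,\dots,P_n$.
\end{proof}

For arbitrary rings we have a weaker bound.
Its proof adapts the interval splitting used by Koiliaris-Xu \cite{KX17} for subset sums.

\begin{proposition}\label{prop:integers}
The maps of Theorem \ref{thm:witt}, and composed products of degree $n$, are computed by programs of length $\widetilde O(n^{4/3})$ with integer constants.
\end{proposition}

\begin{proof}
Consider a product $\prod_i(1-c_it^{m_i})\bmod t^{n+1}$ in which $O(L\log^2n)$ of the exponents are at most $L$, for every $L\geq1$.
We claim that it can be expanded in $\widetilde O(n^{4/3})$ steps.
It suffices to treat the factors with $L\leq m_i<2L$, where $L\leq n$ is a power of $2$.

If $L\leq n^{2/3}$, the product of these factors has degree $\widetilde O(n^{4/3})$, and we multiply them in a balanced tree.
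Otherwise put $k=\lfloor n/L\rfloor$.
For a dyadic interval $J=[a,a+w)\subset[L,2L)$, put
\[
P_J(z,t)=\prod_{m_i\in J}(1-c_izt^{m_i-a})\bmod z^{k+1}.
\]
Its degree in $t$ is at most $kw$.
For $w=1$ it is a product of linear polynomials in $z$, and all these products together take $\widetilde O(n)$ steps.
If $J',J''$ are the lower and upper halves of $J$, then $P_J(z,t)\equiv P_{J'}(z,t)P_{J''}(zt^{w/2},t)$, which takes $O(\sM(k^2w))$ steps.
Since $k^2L\leq n^{4/3}$, we obtain $P_{[L,2L)}$ in $\widetilde O(n^{4/3})$ steps.
The substitution $z=t^L$ proves the claim, because $(k+1)L>n$.

The claim gives the map (2) of Theorem \ref{thm:witt}, and the map (3) follows as in the proof of that theorem.
For the multiplication we pass to Witt coordinates and use
\[
(1-at^i)\star(1-bt^j)=(1-a^{l/i}b^{l/j}t^l)^{\gcd(i,j)},\qquad l=\operatorname{lcm}(i,j),
\]
which is checked on power sums.
The number of pairs $(i,j)$ with $l\leq L$ is at most the number of triples of positive integers with product at most $L$, which is $O(L\log^2L)$.
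For each binary digit $c$, the claim gives the product $H_c$ of those binomials whose exponent $\gcd(i,j)$ has digit $1$ in position $c$.
The Witt product is $\prod_cH_c^{2^c}$.
Composed products follow as in Theorem \ref{thm:product}.
\end{proof}

\end{document}
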